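\documentclass[11pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Finite Groups of Random Walks in the Octant\\ and in Higher-Dimensional Orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Malyshev problem in dimension three: we find all finite groups of non-singular random walks in the octant and give explicit necessary and sufficient conditions for finiteness. In the quarter plane, every dihedral group occurs. In the octant, there are exactly eight finite groups, of orders $8$, $12$, $16$, $20$, $24$, $24$, $48$ and $120$. Two of them, the symmetry groups of the hexagonal prism and of the icosahedron, are realized by new walks whose combinatorial groups are infinite. In every dimension $d\ge3$, we prove that a product of two generators has order at most six or infinite order, and that a finite group is a reflection group of rank $d$ from a finite list. Finiteness is therefore decided by finitely many polynomial identities in the transition probabilities. The icosahedral group appears only in dimension three. For $d\ge4$, we determine which irreducible factors occur, with the exception of $F_4$ and $E_8$.
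\end{abstract}

\tableofcontents

\section{Introduction}

We solve the three-dimensional case of the problem of describing random walks with a finite group, which Malyshev \cite{Mal} posed for the quarter plane in 1970. We also give an effective finiteness criterion in every higher dimension.

The kernel of a random walk with small steps is quadratic in each variable. Exchanging the two roots in one variable gives an involution of the zero set of the kernel, and these involutions generate the group of the walk. In the plane, its finiteness leads to an algebraic construction of invariant measures \cite{Mal,FIM}. Dragovi\'c and Radnovi\'c \cite{DR1} characterized the planar walks with a group of order $2n$, for every $n$, by determinants of Cayley type. All these orders occur, already for walks with zero drift \cite{FR}, so infinitely many conditions are needed.

In dimension $d\ge3$, previous work concerns the \emph{combinatorial group} of \cite{BMM,BBKM}. This group acts on the whole space, and it is finite only when the same relations hold on all level sets of the step polynomial. In the plane, its finite orders are $4$, $6$, $8$ and $10$ \cite{KY,HS,EHR,DR2}. Gohier, Humbert and Raschel \cite{GHR} mapped it onto a reflection group in any dimension. Elvey Price, Humbert and Raschel \cite{EHR} proved that this map is an isomorphism when the group is finite. They also classified the three-dimensional models with the so-called Weyl property, among which the icosahedral group does not occur.

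Malyshev's group acts on a single level set. It is a quotient of the combinatorial group and may be finite when the latter is infinite, so those results do not restrict it. We know of no earlier classification of this group beyond the plane.

We show that the infinite planar list collapses to a finite one as soon as $d\ge3$. The list is nevertheless not the one suggested by the combinatorial group: rotations of order six appear, and so does the icosahedral group.

Elliptic surfaces were used to bound the orders of QRT maps by Tsuda \cite{Tsu}, and of combinatorial groups in the plane by Hardouin and Singer \cite{HS}. For a K3 surface, Nikulin's theorem \cite{Nik} bounds the order of a product of two of our involutions by eight. Our main new ingredient comes from the positivity of the probabilities. The real ovals of the plane sections shrink to a point at both ends of an interval, and this forces the associated map to a modular curve to have degree at least two. This gives the sharp bound six. Applied to a hidden point of order ten, it also excludes icosahedral symmetry for $d\ge4$.

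\subsection{The group of a random walk in the orthant and the Malyshev problem}

Consider a random walk in $\mathbb Z_+^d$ whose jumps $s\in\{-1,0,1\}^d$ from interior points have probabilities $p_s$. The jumps from the boundary do not affect the group. We assume throughout that the walk is \emph{non-singular}:
\begin{equation}\label{eq:H}
\text{the steps with } p_s>0 \text{ lie in no half-space } \{s: \langle s,\xi\rangle\ge0\},\ \xi\ne0.
\end{equation}
For each $i$, write the kernel as
$$
K(x_1,\dots,x_d)=\sum_s p_sx^s-1=A_i^+x_i+A_i^0+A_i^-x_i^{-1},
$$
where $A_i^\pm$ and $A_i^0$ do not depend on $x_i$. The equation $x_1\cdots x_dK=0$ defines a hypersurface $\mathcal X$ of degree $(2,\dots,2)$ in $(\mathbb P^1)^d$. For $d\ge3$ it is irreducible, see Corollary \ref{cor:irr}. The \emph{switch} $\sigma_i$ keeps all coordinates except $x_i$, and sends
$$
x_i\mapsto \frac{A_i^-}{A_i^+x_i}.
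$$

\begin{definition}
The \emph{group of the random walk} is the group $G$ of birational transformations of $\mathcal X$ generated by $\sigma_1,\dots,\sigma_d$. We denote by $m_{ij}$ the order of $\sigma_i\sigma_j$ in $G$.
\end{definition}

The same formulas generate the combinatorial group on $\mathbb C^d$. We use the standard names of finite reflection groups. In particular, $I_2(m)$ is dihedral of order $2m$, and $H_3$ is the full symmetry group of the icosahedron.

\begin{theorem}\label{th:octant}
The finite groups of random walks in the octant are exactly the following:
$$
\begin{array}{c|cccccccc}
G& A_1^3& A_1\times A_2& A_1\times B_2& A_1\times I_2(5)& A_1\times I_2(6)& A_3& B_3& H_3\\ \hline
|G|&8&12&16&20&24&24&48&120
\end{array}
$$
\end{theorem}

The corresponding conditions on the probabilities are given in Theorem \ref{th:criterion}.

\begin{theorem}\label{th:orthant}
Let $d\ge3$.
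\begin{itemize}
\item[(a)] Each $m_{ij}$ belongs to $\{2,3,4,5,6,\infty\}$.
\item[(b)] If $G$ is finite, it is a real reflection group of rank $d$. For $d\ge4$, its irreducible factors are among $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $I_2(5)$ and $I_2(6)$.
\item[(c)] Every product of total rank $d$ with factors among $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $I_2(5)$, $I_2(6)$, and with at most one factor $I_2(6)$, is the group of a random walk.
\item[(d)] The group $G$ is finite if and only if the probabilities satisfy one of finitely many systems of polynomial equations. These systems can be computed from $d$.
\end{itemize}
\end{theorem}

For $d\ge4$ the list of groups is not completely settled: we do not decide whether $F_4$, $E_8$, or two factors $I_2(6)$ can occur. The criterion in (d) does not depend on the answer.

Section \ref{sec:biq} contains the facts about biquadratic curves that we need. The bound on $m_{ij}$ is proved in Section \ref{sec:six}, and the reflection structure in Section \ref{sec:refl}. The examples are constructed in Section \ref{sec:examples}. Sections \ref{sec:octant} and \ref{sec:higher} complete the proofs of the two theorems.

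\section{Biquadratic curves and plane sections of the kernel}\label{sec:biq}

\subsection{Biquadratic curves and their cubics}

We recall some classical facts, following \cite{Dui} and \cite[Sections 2, 3 and 5]{DR1}. Let $Q=\sum_{i,j=0}^2a_{ij}x^iy^j$. Write its discriminant with respect to $y$ as $c_4x^4+4c_3x^3+6c_2x^2+4c_1x+c_0$, and set
$$
D=c_0c_4+3c_2^2-4c_1c_3,\qquad E=c_0c_3^2+c_1^2c_4-c_0c_2c_4-2c_1c_2c_3+c_2^3,\qquad \Delta=D^3-27E^2.
$$
The curve $Q=0$ in $\mathbb P^1\times\mathbb P^1$ is smooth if and only if $\Delta\neq0$, that is, if and only if the quartic has four distinct roots in $\mathbb P^1$. In that case its Jacobian is the cubic
$$
\Gamma:\ v^2=4u^3-Du+E,\qquad j=1728D^3/\Delta.
$$
The product of the two switches is, up to sign, the translation by the point $P=(u_0,v_0)\in\Gamma$, where
$$
u_0=\frac{a_{11}^2-4a_{12}a_{10}-4a_{21}a_{01}+8a_{02}a_{20}+8a_{22}a_{00}}{12},\qquad v_0=\det(a_{ij}).
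$$
The polynomials $u_0,v_0,D,E$ have degrees $2,3,4,6$ in the coefficients, and are invariant under $SL_2\times SL_2$. If the curve is singular at the origin, then with $\kappa=a_{11}^2-4a_{20}a_{02}$ we have
\begin{equation}\label{eq:node}
D=\frac{\kappa^2}{12},\qquad 4u^3-Du+E=\frac{(12u-\kappa)^2(6u+\kappa)}{216},\qquad u_0=\frac{\kappa}{12}+a_{20}a_{02}.
\end{equation}
In particular, if $D\neq0$, all singular points of the curve are ordinary nodes.

\subsection{Conditions for orders up to six}

Put $b_2=12u_0$, $b_4=6u_0^2-D/2$, and
\begin{equation}\label{eq:f}
f_2=v_0,\quad f_3=\frac{b_2v_0^2-b_4^2}{4},\quad f_4=b_4f_3-v_0^4,\quad f_5=v_0^4f_4-f_3^3,\quad f_6=f_5-f_4^2.
\end{equation}
The division polynomials $\psi_2,\dots,\psi_6$ of $\Gamma$ take at $P$ the values $f_2$, $f_3$, $f_2f_4$, $f_5$, $f_2f_3f_6$, see \cite[Exercise 3.7]{Sil1}. Thus, for a smooth curve and $2\le n\le6$,
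\begin{equation}\label{eq:order}
P\text{ has order exactly } n\quad\Longleftrightarrow\quad f_n=0.
\end{equation}
These are the Cayley-type conditions of \cite{DR1}, in polynomial form.

Our examples have plane sections of the form
$$
\frac{Q}{xy}=ax+by+cxy+\frac{a'}{x}+\frac{b'}{y}+\frac{c'}{xy}+r.
$$
Set $A=aa'$, $B=bb'$, $C=cc'$ and $\nu=(C-A)(C-B)$. Substitution gives $b_2=r^2+4(2C-A-B)$ and
\begin{equation}\label{eq:hex}
v_0=rC-abc'-a'b'c,\qquad b_4=rv_0+2\nu,\qquad f_3=(2C-A-B)v_0^2-\nu(rv_0+\nu).
\end{equation}

\subsection{Kernels and their plane sections}

From now on, a \emph{kernel} is any real Laurent polynomial $K=\sum k_sx^s$, $s\in\{-1,0,1\}^d$, whose non-constant terms have non-negative coefficients and satisfy \eqref{eq:H}. In the coordinates $\xi_i=\log x_i$ it is proper and has a positive definite Hessian. We denote by $\mu(K)$ its minimum over positive $x$.

A random walk has $\mu(K)\le0$, with equality exactly when the drift is zero. Conversely, let $\mu(K)\le0$ and let $\theta$ be a positive zero of $K$. Then $p_s=k_s\theta^s/|k_0|$, $s\neq0$, defines a random walk with the same group.

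Rescaling the variables, we may \emph{normalize} $K$ so that the minimum is attained at $\mathbf 1=(1,\dots,1)$. Fixing some variables at positive values gives a kernel in the remaining ones.

Write $x=x_1$, $y=x_2$, $w=(x_3,\dots,x_d)$. We denote by $\Delta(w)$ and $\mu(w)$ the discriminant and the minimum of the plane section over $w$. Being a non-degenerate critical value, $\mu(w)$ is analytic and extends to nearby complex $w$. The next lemma is a form of the analysis of branch points in \cite[Section 2.3]{FIM}.

\begin{lemma}\label{lem:plane}
\begin{itemize}
\item[(a)] If a kernel in two variables has $\mu<0$, its discriminant quartic has four distinct roots in $\mathbb{RP}^1$. In particular, $\Delta>0$.
\item[(b)] Let $K$ be normalized, with $\mu(K)=0$. For $w$ close to $\mathbf 1$, we have $\Delta(w)=0$ if and only if $\mu(w)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A^\pm,A^0$ for $A_2^\pm,A_2^0$. The quartic is
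$$
\mathcal D(x)=x^2\big(A^0+2\sqrt{A^+A^-}\big)\big(A^0-2\sqrt{A^+A^-}\big),
$$
and for $x>0$ the middle factor is $\min_{y>0}K$.

(a) Normalize the kernel. For $|x|=1$,
\begin{equation}\label{eq:rouche}
|A^0(x)|\ge -A^0(1)>A^+(1)+A^-(1)\ge2|A^+(x)A^-(x)|^{1/2}.
\end{equation}
By Rouch\'e's theorem, $xA^0$ has one root in the unit disc. Hence $\mathcal D$ has two roots inside the unit circle and two outside, counting infinity. The middle factor is convex in $\log x$, negative at $1$, and unbounded in both directions. It therefore gives one simple positive root on each side of the circle. The other root on each side is then real and simple.

(b) Near $x=1$, $w=\mathbf 1$, the middle factor has a non-degenerate critical point in $x$, with critical value $\mu(w)$, and the last factor does not vanish. So $\mathcal D$ has exactly two roots near $1$, and they coincide if and only if $\mu(w)=0$.

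Apply (a) to $K-\varepsilon$ at $w=\mathbf 1$ and let $\varepsilon\to0$. The other two roots at $w=\mathbf 1$ are real and different from $1$. One has modulus at most $1$, and the other at least $1$. If they are distinct, the statement follows.

Otherwise both equal $-1$, and all inequalities in \eqref{eq:rouche} become equalities at $x=-1$. This means that $A^0$ does not depend on $x$, and that $A^\pm(-1)=\epsilon A^\pm(1)$ with a common sign $\epsilon$. Since the coefficients are non-negative, every monomial of $K$ is invariant under $(x,y)\mapsto(-x,\epsilon y)$. Then $\mathcal D$ is even for all $w$, and its roots near $-1$ coincide exactly when those near $1$ do.
\end{proof}

\begin{corollary}\label{cor:irr}
Let $d\ge3$ and $\mu(K)\le0$. For each pair of variables, the generic plane section of $\mathcal X$ is smooth. The hypersurface $\mathcal X$ is irreducible.
\end{corollary}

\begin{proof}
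If $\mu(K)<0$, use the section over $\mathbf 1$. If $\mu(K)=0$, use a nearby real section, for which $\mu(w)>0$. If $x_1\cdots x_dK$ had two non-constant factors, we could choose $i\ne j$ so that the first involves $x_i$ and the second $x_j$. The generic section in these variables would be reducible, hence singular.
\end{proof}

\section{Products of two switches of a finite order}\label{sec:six}

For $n\ge5$, let $X_1(n)$ be the compact modular curve of elliptic curves with a point of order $n$. Its degree over the $j$-line is
$$
i(n)=\frac{n^2}{2}\prod_{\ell\mid n,\ \ell\text{ prime}}\big(1-\ell^{-2}\big),
$$
see \cite{DS}. Thus $i(5)=i(6)=12$, $i(10)=36$, and $i(n)>3n^2/\pi^2>12$ for $n\ge7$. The curve $X_1(5)$ is rational.

Consider a generically smooth family of biquadratics whose coefficients are quadratic polynomials in a parameter. Then $D$ and $\Delta$ have degrees at most $8$ and $24$. A translation of order $n$ of the generic curve defines a map $\varphi$ from the parameter line to $X_1(n)$, and
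\begin{equation}\label{eq:24}
i(n)\deg\varphi=\deg j\le24.
\end{equation}

To bound $\deg\varphi$ from below, we use the Tate parametrization, see \cite[Chapter V]{Sil2}. For a plane kernel with $\mu<0$, the cubic has three real roots by Lemma \ref{lem:plane}. Its period lattice has a basis $\omega_1>0$, $\omega_2\in i\mathbb R_+$, and
$$
\Gamma\cong\mathbb C^*/q^{\mathbb Z},\qquad q=e^{2\pi i\omega_2/\omega_1}\in(0,1).
$$
This isomorphism depends continuously on the kernel.

Now take a plane kernel with $\mu=0$. At its minimum, formulas \eqref{eq:node} apply with $\kappa<0$ and $a_{20}a_{02}>0$. So $\Gamma$ is nodal, its two \emph{smaller} roots coincide, and $P$ is a smooth point of $\Gamma$. As we approach such a kernel, $\omega_1$ stays finite and $q\to0$.

Both $q$ and the parametrization extend holomorphically to a complex neighbourhood of this kernel in the space of coefficients. At $q=0$ they identify the smooth part of $\Gamma$ with $\mathbb C^*$. Since $j=q^{-1}+744+\cdots$ and $D\neq0$, the function $q$ is $\Delta$ times a unit. Since $\Delta$ vanishes on the smooth hypersurface $\mu=0$, the function $q$ is divisible by $\mu$.

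\begin{lemma}\label{lem:ends}
Let $K_b$ be an algebraic family of biquadratic Laurent polynomials over a smooth irreducible projective curve $\mathcal B$, with $\Delta\not\equiv0$. Let $R$ be a point of order $n\ge5$ of the generic cubic, and $\varphi:\mathcal B\to X_1(n)$ the corresponding map. Assume one of the following:
\begin{itemize}
\item[(i)] there is an arc in $\mathcal B$, with distinct endpoints $b_0$ and $b_1$, along which $K_b$ is a kernel, with $\mu<0$ inside the arc and $\mu=0$ at its ends;
\item[(ii)] $K_{b_0}$ is a kernel with $\mu=0$, and $\mu(K_b)$ vanishes at $b_0$ to order at least two.
\end{itemize}
If $R$ specializes at $b_0$ to a smooth point of the nodal cubic, then $\deg\varphi\ge2$.
\end{lemma}

\begin{proof}
Near $b_0$, the point $R$ is represented by $t(b)\in\mathbb C^*$, bounded away from $0$ and $\infty$. Since $t^n\in q^{\mathbb Z}$ and $q\to0$, the function $t$ is a constant primitive $n$-th root of unity $\zeta$. In case (i) this remains true along the whole arc, by continuity.

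Let $\Phi$ be the non-constant holomorphic map from the unit disc to $X_1(n)$ that sends $q\neq0$ to $(\mathbb C^*/q^{\mathbb Z},\zeta)$. Then $\varphi=\Phi\circ q$ on the arc, or near $b_0$, so $\varphi$ is not constant. In case (i), $\varphi(b_0)=\Phi(0)=\varphi(b_1)$. In case (ii), $q$ has a multiple zero at $b_0$, so $\varphi$ is ramified there.
\end{proof}

\begin{theorem}\label{th:six}
For $d\ge3$, each finite $m_{ij}$ is at most $6$. For $2\le n\le6$, we have $m_{ij}=n$ if and only if $f_n$, computed for the section in the variables $x_i,x_j$, vanishes identically in the other variables.
\end{theorem}

\begin{proof}
The second statement follows from \eqref{eq:order} and Corollary \ref{cor:irr}.

For the first, let $n=m_{12}$ be finite, with $n\ge5$. The order of a torsion section is constant in a connected family of smooth elliptic curves over $\mathbb C$. So $P$ has order $n$ for every smooth plane section. Normalize $K$, set $x_4=\dots=x_d=1$, and let $z=x_3$ vary. By Lemma \ref{lem:plane}, this family is generically smooth.

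The function $\mu(z)$ is convex in $\log z$, tends to $+\infty$ in both directions, and has its minimum $\mu(K)$ at $z=1$. If $\mu(K)<0$, the interval where $\mu(z)\le0$ satisfies (i) of Lemma \ref{lem:ends}. If $\mu(K)=0$, the point $z=1$ satisfies (ii). In both cases $P$ specializes to a smooth point, so $\deg\varphi\ge2$. Now \eqref{eq:24} gives $i(n)\le12$, and hence $n\le6$.
\end{proof}

\section{Finite groups of random walks are reflection groups}\label{sec:refl}

For zero drift, we linearize at the minimum, as in \cite{GHR,EHR}. For non-zero drift this point does not lie on $\mathcal X$, and we use the positive real part of $\mathcal X$ instead.

We need the following theorem, see \cite[Section 10.1]{Dav} and \cite[Section 3]{AKLM}. Let a finite group act smoothly and effectively on a connected manifold, and let it be generated by \emph{dissecting reflections}, that is, involutions whose fixed sets disconnect the manifold. Then it is a Coxeter group. The dissecting reflections are the conjugates of its Coxeter generators. Each isotropy group is conjugate to a subgroup generated by some of these generators.

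\begin{proposition}\label{prop:refl}
Let $d\ge3$ and let $G$ be finite. Then $G$ has a faithful representation on $\mathbb R^d$ in which $\sigma_1,\dots,\sigma_d$ are orthogonal reflections with linearly independent roots.
\end{proposition}

\begin{proof}
Normalize $K$, and suppose first that $\mu(K)=0$. All switches are regular at $\mathbf 1$ and fix it. Since $\mathcal X$ is irreducible, $G$ acts faithfully on its local ring at $\mathbf 1$. Being finite, it acts faithfully on the Zariski tangent space, which is $\mathbb C^d$ because the point is singular. The differential of $\sigma_i$ is real, changes only the $i$-th coordinate, and reverses the $i$-th basis vector. An invariant scalar product gives the required representation.

Suppose now that $\mu(K)<0$, and let $\Sigma$ be the set of positive zeros of $K$. In the coordinates $\xi$, it bounds a strictly convex body, and its Gauss map is a diffeomorphism onto the sphere $S^{d-1}$. The group $G$ acts on $\Sigma$ analytically, and faithfully because $\Sigma$ is Zariski dense in $\mathcal X$. The fixed set of $\sigma_i$ is $\partial K/\partial\xi_i=0$, the preimage of an equator. So the switches are dissecting reflections, and $G$ is a Coxeter group of some rank $n$.

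In the geometric representation of $G$ on $\mathbb R^n$, the switches are reflections with no common fixed vector. Hence $n\le d$, and it remains to show that $n\ge d$.

Let $p\in\Sigma$ be the point where $x_1$ is maximal. It is fixed by $\sigma_2,\dots,\sigma_d$ and not by $\sigma_1$. Its isotropy group is therefore generated by at most $n-1$ reflections. On the other hand, $\xi_2,\dots,\xi_d$ are coordinates on $\Sigma$ near $p$, and $\sigma_j$ reverses $\partial/\partial\xi_j$. So the isotropy group fixes no non-zero vector of $T_p\Sigma$. This gives $n-1\ge d-1$.
\end{proof}

\begin{remark}\label{rem:factors}
Each switch belongs to one irreducible factor of $G$, and the number of switches in a factor equals its rank. We draw two consequences.

A factor $I_2(m)$ is generated by two switches, so $m\le6$ by Theorem \ref{th:six}.

A factor $H_3$ or $H_4$ contains two switches with $m_{ij}=5$. Otherwise all its $m_{ij}$ would be $2$ or $3$. The roots of its switches, scaled to length $\sqrt2$, would then span an invariant lattice, which these groups do not have.
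\end{remark}

\section{Random walks with finite groups: known and new examples}\label{sec:examples}

\subsection{Groups that are finite on all levels}

Suppose that the combinatorial group $W_0$ of a step polynomial $S$ is finite. It acts faithfully on the tangent space at the minimum of $S$. Hence the kernel $S-\min S$ has the group $W_0$. For a sum of step polynomials in disjoint sets of variables, the combinatorial group is the direct product.

\begin{example}[Walks in Weyl chambers, \cite{GZ}]\label{ex:weyl}
Let $W_0$ be an irreducible Weyl group with a minuscule weight $\omega$. Such a weight exists for $A_n$, $B_n$, $D_n$, $E_6$ and $E_7$. Put $S=\sum_{\lambda\in W_0\omega}e^\lambda$ and $x_i=e^{\omega_i}$, where $\omega_i$ are the fundamental weights. The exponents $\langle\lambda,\alpha_i^\vee\rangle$ belong to $\{-1,0,1\}$. Condition \eqref{eq:H} holds because the orbit spans the space and has sum zero. The $i$-th simple reflection preserves $S$ and changes only $x_i$, so it is $\sigma_i$. The combinatorial group is $W_0$.
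\end{example}

\begin{example}[\cite{KY}]\label{ex:ky}
Let $S=xy+2x+x/y+2y+1/y+y/x+1/x$. In the variables $X=1/x$, $Y=1/y$, the switches are $X\mapsto(1+Y)/X$ and $Y\mapsto(1+X)/Y$. They give the Lyness five-cycle, and the group is $I_2(5)$.
\end{example}

\subsection{Groups with a rotation of order 6}

\begin{proposition}\label{prop:G2}
Let $S(x_3,\dots,x_d)$ be a step polynomial with a finite combinatorial group $W_0$. Let $T$ be the positive multiple of $S$ with minimum $1/9$. Then
$$
K=xy-1+T\left(1+x+\frac1x+\frac1{xy}\right)
$$
is a kernel with $\mu(K)=0$, and its group is $I_2(6)\times W_0$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:H} is inherited from $S$. The minimum over $x,y$ is $3T+2\sqrt T-1$, which increases with $T$ and vanishes at $T=1/9$.

In \eqref{eq:hex} we have $A=T^2$, $B=0$, $C=T$, $r=T-1$. Hence $v_0=-T(1-T)$, $b_4=T(1-T)(1+T)$, and
$$
f_3=T^3(1-T)^3,\qquad f_4=T^5(1-T)^4,\qquad f_5=T^{10}(1-T)^8,\qquad f_6=0.
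$$
So $m_{12}=6$. The other switches are those of $S$. They preserve $T$, so they commute with $\sigma_1$ and $\sigma_2$, and they generate a faithful copy of $W_0$ on the tangent space at the minimum. Thus $G$ is finite, and it is the direct product by Proposition \ref{prop:refl}.
\end{proof}

\begin{example}\label{ex:prism}
Take $T=(z+1/z)/18$ and replace $y$ by $y/3$. We get the random walk
$$
p_{1,1,0}=\frac13,\qquad p_{-1,-1,\pm1}=\frac16,\qquad p_{0,0,\pm1}=p_{1,0,\pm1}=p_{-1,0,\pm1}=\frac1{18}.
$$
Its group is $A_1\times I_2(6)$. In particular, the bound in Theorem \ref{th:six} is sharp.
\end{example}

\subsection{The icosahedral group}

The next kernel was found by considering Enriques and Coble surfaces with icosahedral symmetry, for which see \cite{Dol}. The proof does not use that geometry.

\begin{proposition}\label{prop:H3}
The kernel
\begin{align*}
K={}&(27x+17)(y+z)+\Big(\frac{27}{x}+17\Big)\Big(\frac1y+\frac1z\Big)+(72x+192)\,yz+\Big(\frac{72}{x}+192\Big)\frac1{yz}\\
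&+\frac{81}{8}\Big(x+\frac1x\Big)-\frac{15467}{12}
\end{align*}
has $\mu(K)<0$, and its group is $H_3$.
\end{proposition}

\begin{proof}
We have $K(1,1,1)=724\frac14-1288\frac{11}{12}<0$.

\emph{The order of $\sigma_1\sigma_2$.} Fix $z$ and put $t=z+1/z$. The section has
$$
a=\tfrac{27}{8}(3+8z),\qquad b=17+192z,\qquad c=9(3+8z),\qquad r=17t-\tfrac{15467}{12},
$$
and $a',b',c'$ are obtained by $z\mapsto1/z$. Then
$$
C=5913+1944t,\qquad C-A=\tfrac{55}{64}C,\qquad e:=C-B=-440(3t+71).
$$
Also $v_0=C\big(r-\frac38(34+192t)\big)=Ce/24$. By \eqref{eq:hex},
$$
f_3=\frac{55\,C^2e^2}{576\cdot64}\Big(C+\frac{64}{55}e-24r-495\Big).
$$
The bracket equals $(1944-1536-408)t+(5913-36352+30934-495)=0$. So $m_{12}=3$.

\emph{The order of $\sigma_2\sigma_3$.} Fix $x$ and put $t=x+1/x$. Now $a=b=27x+17$, $c=72x+192$, $r=\frac{81}8t-\frac{15467}{12}$, and
$$
A=B=1018+459t,\qquad C=42048+13824t,\qquad abc'+a'b'c=139968t^2+249552t-36768.
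$$
With $e:=C-A=41030+13365t$ and $k=1320$, we find $v_0=-ke$ and $e=k(k+r)$. Then \eqref{eq:hex} and \eqref{eq:f} give
$$
f_3=k^2e^3,\qquad b_4=e(e+k^2),\qquad f_4=k^2e^5,\qquad f_5=0.
$$
So $m_{23}=5$.

\emph{Finiteness.} Let $\tau$ exchange $y$ and $z$. It preserves $K$, commutes with $\sigma_1$, and conjugates $\sigma_2$ to $\sigma_3$. On the generic curve $x=\mathrm{const}$, the square of $\rho=\tau\sigma_2$ is the translation $\sigma_3\sigma_2$ of order $5$. So $\rho$ is a translation of order $5$ or $10$. The function $j(x)$ is not constant, by the proof of Theorem \ref{th:six}. Since $i(10)=36$, inequality \eqref{eq:24} excludes order $10$.

Therefore $\rho=(\sigma_3\sigma_2)^3$, and $\tau\in G$. The group $G$ is generated by the involutions $\sigma_1,\sigma_2,\tau$, with
$$
(\sigma_1\tau)^2=(\sigma_1\sigma_2)^3=(\tau\sigma_2)^5=1.
$$
It is thus a quotient of $H_3$. By Proposition \ref{prop:refl}, it is a reflection group of rank $3$ with $m_{12}=3$ and $m_{23}=5$, so it equals $H_3$.
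\end{proof}

\begin{remark}
The combinatorial groups in Example \ref{ex:prism} and Proposition \ref{prop:H3} are infinite. Otherwise $\sigma_1\sigma_2$ would have the same order on all smooth level curves in a plane $z=\mathrm{const}$. In the first case this would give a planar combinatorial group of order $12$, which does not exist \cite{EHR,DR2}. In the second, $f_3$ would vanish for all $r$, whereas the coefficient of $r^2$ in it is $C(C^2-AB)\not\equiv0$.
\end{remark}

\section{Random walks in the octant}\label{sec:octant}

\begin{proof}[Proof of Theorem \ref{th:octant}]
The finite reflection groups of rank three are $A_1\times I_2(m)$ with $m\ge2$, $A_3$, $B_3$ and $H_3$. By Proposition \ref{prop:refl} and Remark \ref{rem:factors}, a finite $G$ is one of these, with $m\le6$. The group $A_1\times I_2(6)$ is realized in Example \ref{ex:prism}, and $H_3$ in Proposition \ref{prop:H3}. The other six are realized by Examples \ref{ex:weyl} and \ref{ex:ky} and their sums.
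\end{proof}

Denote by $f_n^{ij}$ the expression \eqref{eq:f} for the section in the variables $x_i,x_j$. It is a Laurent polynomial in the third variable, and its coefficients are polynomials in the probabilities.

\begin{theorem}\label{th:criterion}
A random walk in the octant has a finite group if and only if, after renumbering the coordinates, one of the following holds.
\begin{itemize}
\item[(i)] For some $m\in\{2,\dots,6\}$, we have $f_m^{12}\equiv f_2^{13}\equiv f_2^{23}\equiv0$.
\item[(ii)] For some $m\in\{3,4,5\}$, we have $f_m^{12}\equiv0$, and two of the involutions $\sigma_1(\sigma_2\sigma_1)^k$, $0\le k<m$, say $\tau$ and $\tau'$, generate $\langle\sigma_1,\sigma_2\rangle$ and satisfy
$$
(\tau\sigma_3)^2=(\tau'\sigma_3)^3=1\quad\text{on }\mathcal X.
$$
\end{itemize}
In case (i), $G=A_1\times I_2(m)$. In case (ii), $G$ is $A_3$, $B_3$ or $H_3$, for $m=3$, $4$ or $5$ respectively.
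\end{theorem}

\begin{proof}
By Theorem \ref{th:six}, the conditions give the Coxeter relations of the stated groups. So $G$ is finite, and Proposition \ref{prop:refl} identifies it.

Conversely, a reducible $G$ satisfies (i) by Remark \ref{rem:factors}. Let $G$ be irreducible, and write $\mathcal H=\langle\sigma_1,\sigma_2\rangle$.

For $G=A_3$, we may assume $m_{12}=3$. Then, up to conjugacy, $\mathcal H$ permutes $\{1,2,3\}$ and $\sigma_3=(14)$. Take $\tau=(23)$ and $\tau'=(12)$.

For $G=B_3$, some $m_{ij}$ equals $4$, since otherwise all the switches would be conjugate. Let $m_{12}=4$. Up to conjugacy, the roots of $\mathcal H$ span the plane of $e_1,e_2$, and $\sigma_3$ has the root $e_1-e_3$. Take $\tau$ and $\tau'$ with the roots $e_2$ and $e_1-e_2$.

For $G=H_3$, we may assume $m_{12}=5$. The fifteen reflections of $H_3$ form five commuting triples. No two reflections of $\mathcal H$ commute, so each triple contains one of them. Hence $\sigma_3$ commutes with some reflection $\tau\in\mathcal H$.

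The scalar products of a unit root of $\sigma_3$ with the other unit roots of $\mathcal H$ then have absolute values $c\sin\frac\pi5$ and $c\sin\frac{2\pi}5$, for some $c>0$. Their ratio is the golden ratio. The possible values $\cos\frac{2\pi}5$, $\frac12$, $\cos\frac\pi5$ form a geometric progression with that ratio. So one of the two values is $\frac12$, and this gives $\tau'$.
\end{proof}

\section{Random walks in higher dimensions}\label{sec:higher}

\subsection{Absence of icosahedral symmetry}

\begin{theorem}\label{th:noH}
For $d\ge4$, a finite group of a random walk has no factor $H_3$ or $H_4$.
\end{theorem}

\begin{proof}
Assume the contrary. By Remark \ref{rem:factors}, we may suppose that $m_{23}=5$ and that $\sigma_1$ does not commute with both $\sigma_2$ and $\sigma_3$. Then $W=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is of type $H_3$. We have $W=\mathfrak A_5\times\langle\iota\rangle$, where $\mathfrak A_5$ is the rotation subgroup and $\iota=-1$.

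Normalize $K$ and set $x_5=\dots=x_d=1$. The relations of $W$ persist, and $\sigma_2\sigma_3$ still has order $5$. So we may assume $d=4$, with coordinates $(x,y,z,w)$. The sections in $y,z$, with their points $P$, define a rational function $\varphi(x,w)$ with values in $X_1(5)\cong\mathbb P^1$.

\smallskip
\emph{Step 1: the K3 surfaces.}
By \eqref{eq:24}, $\varphi$ has degree at most two in each variable. On the line $w=1$ its degree is at least two, by the proof of Theorem \ref{th:six}. So for generic $w$ we have $\deg_x\varphi=2$ and $\deg_xj=24$.

Consequently $D$ and $\Delta$, as binary forms in $x$ of degrees $8$ and $24$, have no common zero. By \eqref{eq:node}, all curves $x=\mathrm{const}$ on the surface $w=\mathrm{const}$ have at worst nodes. This surface of degree $(2,2,2)$ therefore has only singularities of type $A_k$, and its minimal resolution $Y$ is a K3 surface.

The switches are automorphisms of $Y$ that change the sign of its holomorphic $2$-form. So $\mathfrak A_5$ acts symplectically and non-trivially, while $\iota$ is antisymplectic. In particular, $W$ acts faithfully.

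\smallskip
\emph{Step 2: $\iota$ preserves the fibration $x:Y\to\mathbb P^1$.}
Symplectic automorphisms of orders $2$, $3$, $5$ have $8$, $6$, $4$ fixed points \cite{Nik}. By the Lefschetz formula, these are their traces on the $24$-dimensional space $H^*(Y,\mathbb C)$. So each of the two three-dimensional irreducible representations $\mathbf 3,\mathbf 3'$ of $\mathfrak A_5$ occurs there with multiplicity
$$
\frac1{60}\Big(3\cdot24-15\cdot8+12\cdot4\cdot\frac{1+\sqrt5}2+12\cdot4\cdot\frac{1-\sqrt5}2\Big)=0.
$$
The class $F$ of a fibre is fixed by $Z=\langle\sigma_2\sigma_3\rangle$. Its orbit thus spans a quotient of
$$
\mathbb C[\mathfrak A_5/Z]=\mathbb C[\mathfrak A_5/N]\oplus\mathbf 3\oplus\mathbf 3',
$$
where $N$, of order $10$, is the normalizer of $Z$ in $\mathfrak A_5$. The last two summands map to zero, so $N$ fixes $F$. For a half-turn $h\in N$, the element $\iota h$ is a reflection in $\langle\sigma_2,\sigma_3\rangle$, and it also fixes $F$. Hence $\iota F=F$.

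It follows that $x\circ\iota=g(x,w)$, where $g$ is a real rational function which, for generic $w$, is a M\"obius transformation in $x$. Since $\iota$ commutes with $\sigma_2\sigma_3$, we have $\varphi(g(x,w),w)=\varphi(x,w)$.

\smallskip
\emph{Step 3: a point of order ten.}
Let $\mathcal C$ be a smooth fibre of $Y$ preserved by $\iota$. On $\mathcal C$, the involution $\iota$ commutes with a translation of order $5$. So it is the translation by a point $T$ with $2T=0$.

We claim that $T\ne0$. Otherwise $\iota$ fixes pointwise both $\mathcal C$ and $\sigma_1(\mathcal C)$. The fixed locus of $\iota$ is smooth, so these curves are equal or disjoint, and $\sigma_1$ preserves the fibration. Then $W$ acts on the $x$-line, with $\sigma_2$ acting trivially. All reflections of $W$ are conjugate, so $\sigma_1$ also fixes $x$, which is false.

Thus $P+T$ has order $10$. By \eqref{eq:24}, this cannot happen on the generic fibre. So for generic $w$, the map $g(\cdot,w)$ is the non-trivial involution of the double covering $\varphi(\cdot,w)$. Its fixed points are the critical points of that covering.

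\smallskip
\emph{Step 4: a real branch of the curve $g=x$.}
Let $\mu(x,w)$ be the minimum of the section over $(x,w)$.

If $\mu(K)<0$, the region $\mu(x,w)\le0$ is the projection of $\Sigma$. It is compact and strictly convex in logarithmic coordinates. The action of $\iota$ on $\Sigma$ descends to the involution $(x,w)\mapsto(g,w)$ of this region, which is analytic in the interior. It preserves each chord $w=\mathrm{const}$. It reverses the generic chord, and hence every chord. Its fixed points therefore form an analytic arc joining the two points where $w$ is extremal. The section over an endpoint has a node at the only point of $\Sigma$ with that value of $w$, and $\iota$ fixes this node.

If $\mu(K)=0$, then $\iota$ is regular at $\mathbf 1$ and fixes it. Every section close to the one over $(1,1)$ has complex points close to $\mathbf 1$. So $g$ is bounded, and hence regular, near $(1,1)$. The fixed set of the involution $(x,w)\mapsto(g,w)$ is a smooth real curve through $(1,1)$, parametrized by $w$. Along it, $\mu$ has a zero of order two. By Lemma \ref{lem:plane}(b), $\Delta$ does not vanish identically on it.

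In both cases, let $\mathcal B$ be the smooth projective model of the irreducible curve containing this real branch. The generic section over $\mathcal B$ is smooth and carries the point $R=P+T$ of order $10$. Condition (i) or (ii) of Lemma \ref{lem:ends} holds, and the section over $b_0$ has a node fixed by $\iota$.

We check that $R$ specializes to a smooth point at $b_0$. We know this for $P$. In the minimal regular model of the family over $\mathcal B$, the fibre over $b_0$ is a cycle of rational curves, and the translation by $T$ rotates this cycle. The preimage of the fixed node is either a node or a proper chain of the cycle, and it is preserved. So the rotation is trivial. Hence $T$ meets the identity component, that is, it specializes to a smooth point of the cubic.

\smallskip
\emph{Step 5: comparison of degrees.}
By Lemma \ref{lem:ends}, the map $\mathcal B\to X_1(10)$ has degree at least two. The covering $X_1(10)\to X_1(5)$ that sends $P+T$ to $P$ has degree $36/12=3$. So $\varphi$ has degree at least $6$ on $\mathcal B$.

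On the other hand, write $\varphi=\varphi_1/\varphi_2$, with polynomials of degree at most two in each variable. Let $c$ be generic. At a point $(x,w)\in\mathcal B$ with $\varphi=c$, the value $x$ is the double root of $\varphi_1-c\varphi_2$, by Step 3. So $x$ is determined by $w$. The value $w$ is a root of the discriminant of $\varphi_1-c\varphi_2$ with respect to $x$, a non-zero polynomial of degree at most $4$. Thus $\varphi$ has degree at most $4$ on $\mathcal B$, a contradiction.
\end{proof}

\subsection{The finiteness criterion}

\begin{proof}[Proof of Theorem \ref{th:orthant}]
Part (a) is Theorem \ref{th:six}. Part (b) follows from Proposition \ref{prop:refl}, Remark \ref{rem:factors}, Theorem \ref{th:noH} and the classification of finite reflection groups. Part (c) follows from Examples \ref{ex:weyl} and \ref{ex:ky} and Proposition \ref{prop:G2}.

For (d), list all groups $W$ of rank $d$ allowed by (b), or by Theorem \ref{th:octant} if $d=3$, together with all ordered generating sets of $d$ reflections. This list is finite. For each entry, choose a finite presentation on the given generators. If $G$ is finite, the switches satisfy the relations of some entry. Conversely, if they do, then $G$ is a quotient of a finite group.

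It remains to write one relation as polynomial equations. A word in the switches has coordinates $N_k/M_k$, where $N_k$ and $M_k$ are polynomials in $x$ and in the $p_s$, $s\ne0$. By \eqref{eq:H}, they can be taken positive for positive $x$. Since $\mathcal X$ is irreducible and has positive points, the word is trivial on $\mathcal X$ if and only if
\begin{equation}\label{eq:div}
x_1\cdots x_dK\quad\text{divides}\quad N_k-x_kM_k,\qquad k=1,\dots,d.
\end{equation}
Multiplication by a non-zero polynomial is an injective linear map on polynomials of bounded degree. So \eqref{eq:div} is the vanishing of finitely many minors, which are polynomials in the $p_s$.
\end{proof}

\begin{corollary}
Let $d\ge3$ and let $S$ be a step polynomial satisfying \eqref{eq:H}, with an infinite combinatorial group. Then the group on the hypersurface $S=\lambda$ is finite for only finitely many $\lambda\ge\min S$.
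\end{corollary}

\begin{proof}
Otherwise the relations of one entry of the list hold for infinitely many $\lambda$. The polynomials $N_k-x_kM_k$ do not depend on $\lambda$, so they vanish identically by \eqref{eq:div}. The combinatorial group is then finite.
\end{proof}

\end{document}
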